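\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathrm{M}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{Complete bipartite counterexamples to sparse removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solymosi conjectured that when $\ex(n,H)=\Theta(n^{\alpha})$ with $\alpha>1$, requiring each edge of an $n$-vertex graph to belong to exactly one copy of $H$ forces the number of edges down to $o(n^{\alpha})$. Timmons and Verstra\"ete refuted this for a specially designed family of graphs, and left open the case of the quadrilateral $K_{2,2}$. We show that the conjecture fails for the complete bipartite graph $K_{2,t}$ for every $t\geq 4$. For the quadrilateral itself, we show that its analogue for unbalanced bipartite graphs fails, and that not even a constant factor is lost: for infinitely many $n$, there is a bipartite graph with parts of sizes $2n^{3/4}$ and $n$ in which each edge belongs to exactly one quadrilateral, and whose number of edges is asymptotic to the Zarankiewicz number. Both constructions use large additive groups of $2\times 2$ matrices with a bounded number of singular members.
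\end{abstract}

\section{Introduction}\label{intro}

Ruzsa and Szemer\'edi~\cite{RS} proved that if each edge of an $n$-vertex graph belongs to exactly one triangle, then the graph has $o(n^2)$ edges. The removal lemma~\cite{EFR} gives the same bound when the triangle is replaced by any connected graph $H$ with at least two edges. For bipartite $H$ this says nothing new. Deleting one edge from each copy of $H$ leaves an $H$-free graph, so there are at most $2\,\ex(n,H)$ edges, where the {\em Tur\'an number} $\ex(n,H)$ is the largest size of an $H$-free graph on $n$ vertices. For bipartite $H$ this is already polynomially smaller than $n^2$, by the K\H{o}v\'ari--S\'os--Tur\'an Theorem~\cite{KST}. Solymosi~\cite{Sol} proposed that the trivial bound is never of the right order (see also~\cite[Conjecture 1]{TV}).

\begin{conj}[Solymosi]\label{soly}
Suppose $\ex(n,H)=\Theta(n^{\alpha})$ with $\alpha>1$. If $G$ has $n$ vertices and each edge of $G$ belongs to exactly one copy of $H$, then $|E(G)|=o(n^{\alpha})$.
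\end{conj}

The most basic test cases are the complete bipartite graphs $K_{2,t}$, for which F\"uredi~\cite{Furedi} showed that $\ex(n,K_{2,t})=(\frac12\sqrt{t-1}+o(1))n^{3/2}$. Timmons and Verstra\"ete~\cite{TV} disproved Conjecture~\ref{soly} for the graphs obtained by gluing two copies of $K_{2,k}$ along a quadrilateral, where $k\geq5$. Their argument uses the gluing and does not apply to $K_{2,t}$ itself, and they singled out $H=K_{2,2}$ as an open case.

\medskip

There is evidence on both sides for $K_{2,t}$. Lazebnik and Verstra\"ete~\cite{LV} conjectured that for every $r$ there are $r$-uniform hypergraphs of girth five with $\Theta(n^{3/2})$ edges. Placing a copy of $K_{2,r-2}$ in each edge of such a hypergraph would contradict Conjecture~\ref{soly}. However, these hypergraphs are known only for $r\leq3$. For $r\in\{4,5,6\}$, Haymaker, Tait and Timmons~\cite{HTT} obtain $n^{3/2-o(1)}$ edges, with the kind of loss one would expect if a removal lemma were true. For pentagons a removal lemma at this density is indeed true, by a theorem of Conlon, Fox, Sudakov and Zhao~\cite{CFSZ}. We refer to~\cite{Conlon} for a recent survey, and to~\cite{Fei} for the role in property testing of graphs whose edges each belong to one copy of $H$.

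\subsection{Main Results}

Our first theorem disproves Conjecture~\ref{soly} for $K_{2,t}$ whenever $t\geq4$. As far as we know, these are the first counterexamples among complete bipartite graphs.

\begin{theorem}\label{main}
Let $t\geq4$, let $Q=2^{2^k}\geq4t$, and let $n=Q^4$. There is an $n$-vertex bipartite graph with at least $2^{-9}t^{-5}n^{3/2}$ edges in which each edge belongs to exactly one copy of $K_{2,t}$.
\end{theorem}

Our second theorem concerns the quadrilateral. Among bipartite graphs with parts of sizes $m\leq n$, let $z(m,n)$ be the largest number of edges in one with no quadrilateral. Let $g(m,n)$ be the largest number of edges in one in which each edge belongs to exactly one quadrilateral. It is classical~\cite{KST} that the {\em Zarankiewicz number} $z(m,n)$ is at most $m\sqrt n+n$. If $\sqrt n$ is a prime power, then an affine plane of order $\sqrt n$ shows that $z(m,n)\geq m\sqrt n-n$.

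Conjecture~\ref{soly} for the quadrilateral asserts in particular that $g(n,n)=o(z(n,n))$. When the parts are unbalanced, the two functions can be asymptotically equal.

\begin{theorem}\label{quad}
Let $Q=2^{2^k}$, $n=Q^4$ and $m\leq2n^{3/4}$. Then
\[ m\sqrt n-2n\;\leq\; g(m,n)\;\leq\; m\sqrt n+\tfrac32n.\]
In particular, for these $m$ and $n$ we have $g(m,n)=(1+o(1))z(m,n)$ whenever $m/\sqrt n\to\infty$.
\end{theorem}

Thus any proof of Conjecture~\ref{soly} for the quadrilateral would have to break down for parts of sizes $n^{3/4}$ and $n$. We do not settle Conjecture~\ref{soly}, as stated, for $K_{2,2}$ or $K_{2,3}$. The constructions are described in Section~\ref{outline} and verified in Sections~\ref{tower}--\ref{unbalanced}.

\section{Outline of the Proofs}\label{outline}

Theorem~\ref{main} is proved in Steps I--III, and Theorem~\ref{quad} uses Steps I and IV. We write $\Mat(K)$ for the additive group of $2\times2$ matrices over a field $K$. Elements of $K^2$ are column vectors, $e_1,e_2$ is the standard basis, and
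\[ E_1=e_1e_1^T=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
   E_2=e_2e_2^T=\begin{pmatrix}0&0\\0&1\end{pmatrix}.\]
For $X\subseteq K$, the notation $X^2$ means $X\times X\subseteq K^2$. The {\em codegree} of two distinct vertices is their number of common neighbors.

\subsection{Step I. Groups of matrices with few singular members.}

If $|K|=Q$, then a subgroup of $\Mat(K)$ of order $Q^2$ whose nonzero members are all invertible gives a projective plane of order $Q^2$, and hence a dense graph with no quadrilateral. We need subgroups of the same order which only just fail to have this property. They are constructed in Section~\ref{tower}.

\begin{proposition}\label{matrices}
Let $q$ be a prime power, $k\geq0$, $Q=q^{2^k}$ and $K=\F_Q$. There are additive subgroups $R$ and $S$ of $\Mat(K)$, each of order $Q^2$, such that
\begin{enumerate}
\item the set of singular matrices in $R$ is $\F_qE_1$, and
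\item the set of singular matrices in $S$ is $\F_qE_1\cup\F_qE_2$.
\end{enumerate}
\end{proposition}

The point is that the number of singular matrices does not grow with $k$. The proof climbs the tower $\F_q\subset\F_{q^2}\subset\F_{q^4}\subset\cdots$. At each stage we use, in suitable coordinates, the lifting of spread sets due to Hiramine, Matsumoto and Oyama~\cite{HMO}. That operation was designed to produce one translation plane from another. Our observation is that it also carries along singular matrices with a zero column, without creating any new ones. As in the quadratic character argument of~\cite{TV}, the underlying reason is that a certain binary quadratic form vanishes only at the origin.

\subsection{Step II. Construction of the graphs $G_{S,t}$.}\label{construction}

Let $t$ and $Q$ be as in Theorem~\ref{main}, let $K=\F_Q$, and take $S$ from Proposition~\ref{matrices} with $q=2$. The singular members of $S$ are then $0$, $E_1$ and $E_2$. Let $\Gamma=\Mat(K)/S$, a group of order $Q^2$, and define a biadditive product $K^2\times K^2\to\Gamma$ by
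\[ a*x=ax^T+S.\]
All the groups in this construction have exponent two, so signs may be ignored.

Let $r$ be the power of two with $t\leq r<2t$. Since $Q\geq2r$, we may choose additive subgroups $X$ and $A$ of $K$ with
\[ [K:X]=2,\quad 1\notin X,\qquad\qquad [K:A]=r,\quad 1\in A.\]
Choose $\lambda_1,\dots,\lambda_{t-2}\in K$ in distinct cosets of $A$, and put
\[ c_j=\lambda_j(e_1+e_2),\qquad\qquad
u_j=\begin{cases} e_j & \text{if } j\in\{1,2\},\\ e_1+e_2 & \text{if } 3\leq j\leq t-2.\end{cases}\]
The two parts of the bipartite graph $G_{S,t}$ consist of
\begin{center}
\begin{tabular}{lll}
{\em points} & $(x,y)_{\varepsilon}$, & where $x\in X^2$, $y\in\Gamma$ and $\varepsilon\in\{0,1\}$, and\\[2pt]
{\em lines} & $[a,b]_j$, & where $a\in A^2$, $b\in\Gamma$ and $1\leq j\leq t-2$.
\end{tabular}
\end{center}
We join $(x,y)_{\varepsilon}$ to $[a,b]_j$ when
\begin{equation}\label{adj}
y+b=(a+c_j)*x+\varepsilon\,(a*u_j).
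\end{equation}
Define a subgroup $\Delta$ of $\Gamma$ by
\[ \Delta=\bigcap_{j=1}^{t-2}\{a*u_j: a\in A^2\}.\]
A pair of vertices is called {\em special} if it has the form $\{(x,y)_0,(x,y+\gamma)_1\}$ with $\gamma\in\Delta$. In Section~\ref{codegrees} we prove the following.

\begin{proposition}\label{codeg}
In $G_{S,t}$, every special pair has codegree exactly $t$, and every other pair of vertices has codegree at most $t-1$.
\end{proposition}

The idea is as follows. Two points $(x,y)_0$ and $(x',y')_1$ normally have at most one common neighbor in each of the $t-2$ classes of lines. The matrix $E_1$ allows one more when $x$ and $x'$ agree in the second coordinate, and $E_2$ allows one more when they agree in the first. Codegree $t$ therefore requires $x=x'$, which leaves only $O(n^{3/2})$ pairs.

\subsection{Step III. The copies of $K_{2,t}$.}

By Proposition~\ref{codeg}, the copies of $K_{2,t}$ in $G_{S,t}$ correspond to the special pairs. We count them in Section~\ref{copies}.

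\begin{proposition}\label{count}
The graph $G_{S,t}$ has at most $Q^4$ vertices. Its copies of $K_{2,t}$ are pairwise edge-disjoint, and there are at least $Q^6/(16r^6)$ of them.
\end{proposition}

To deduce Theorem~\ref{main}, delete from $G_{S,t}$ every edge that lies in no copy of $K_{2,t}$, and add isolated vertices until there are $n=Q^4$ vertices. Each remaining edge belongs to exactly one copy of $K_{2,t}$. Since $r<2t$, the number of edges is at least
\[ 2t\cdot\frac{Q^6}{16r^6}\;\geq\;2^{-9}t^{-5}n^{3/2}.\]

\subsection{Step IV. The unbalanced graphs $B_{R,U}$.}

Now let $q$ be any prime power, take $Q$, $K$ and $R$ from Proposition~\ref{matrices}, and let $U\subseteq K$. The bipartite graph $B_{R,U}$ has points $(x,y)$ with $x\in U\times\F_q\subseteq K^2$ and $y\in K^2$, and lines $[M,b]$ with $M\in R$ and $b\in K^2$. As in a translation plane, we join $(x,y)$ to $[M,b]$ when
\[ y=Mx+b.\]

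\begin{proposition}\label{blocks}
The graph $B_{R,U}$ has $q|U|Q^2$ points, $Q^4$ lines and $q|U|Q^4$ edges. Its edge set can be partitioned into copies of $K_{q,q}$ in such a way that every quadrilateral lies inside one of these copies.
\end{proposition}

This is proved in Section~\ref{unbalanced}, where Theorem~\ref{quad} is deduced from the case $q=2$.

\section{Proof of Proposition 1}\label{tower}

The following lemma takes us one step up the tower of fields.

\begin{lemma}\label{lift}
Let $F$ be a finite field and let $K$ be its quadratic extension. Let $T$ be an additive subgroup of $\Mat(F)$ whose singular members all lie in $FE_1\cup FE_2$. Then there is an additive subgroup $T'$ of $\Mat(K)$ of order $|K||T|$ which has exactly the same singular members as $T$.
\end{lemma}

\begin{proof}
For $v\in K$ write $\bar v=v^{|F|}$, so that $v+\bar v$ and $v\bar v$ lie in $F$. Fix $\omega\in K\setminus F$. For $M=(m_{ij})\in\Mat(F)$ and $v\in K$, define
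\[ L(M,v)=\begin{pmatrix} m_{11}+\omega m_{21} & v\\[2pt] \bar v/\bar\omega & m_{22}+m_{12}/\bar\omega\end{pmatrix}.\]
The map $L$ is additive. It is injective because $\{1,\omega\}$ and $\{1,1/\bar\omega\}$ are bases of $K$ over $F$. Hence $T'=\{L(M,v):M\in T,\ v\in K\}$ is a subgroup of order $|K||T|$. If $M$ is diagonal then $L(M,0)=M$, so every singular member of $T$ belongs to $T'$.

For the converse, we have
\begin{equation}\label{det}
\bar\omega\det L(M,v)=(m_{11}+\omega m_{21})(m_{12}+\bar\omega m_{22})-v\bar v.
\end{equation}
Expanding the product, the right side becomes
\[ \bar\omega\det M+\bigl(m_{11}m_{12}+\omega\bar\omega\, m_{21}m_{22}+(\omega+\bar\omega)m_{12}m_{21}-v\bar v\bigr).\]
Both $\det M$ and the bracketed expression lie in $F$, whereas $\bar\omega$ does not. So if $M\in T$ and $L(M,v)$ is singular, then $\det M=0$. By hypothesis, $M$ is then a multiple of $E_1$ or of $E_2$. In the first case $m_{12}+\bar\omega m_{22}=0$, and in the second $m_{11}+\omega m_{21}=0$. Either way, (\ref{det}) gives $v\bar v=0$. Thus $v=0$, and $L(M,v)=M$ is a singular member of $T$.
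\end{proof}

We prove Proposition~\ref{matrices} by induction on $k$. For $k=0$, take
\[ R=\left\{\begin{pmatrix}\alpha&\beta\\ \beta&0\end{pmatrix}:\alpha,\beta\in\F_q\right\},\qquad
   S=\left\{\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}:\alpha,\beta\in\F_q\right\}.\]
These groups have order $q^2$. The determinants are $-\beta^2$ and $\alpha\beta$, so the singular members are as required. Given such groups of order $Q^2$ in $\Mat(\F_Q)$, Lemma~\ref{lift} provides groups of order $Q^4$ in $\Mat(\F_{Q^2})$ with the same singular members. This completes the induction. \qed

\section{Proof of Proposition 2}\label{codegrees}

We use the notation of Section~\ref{construction}. We first find the zero divisors of the product $*$, and then treat the three kinds of pairs of vertices in turn.

\subsection{Zero divisors.}

\begin{lemma}\label{kernel}
Let $w\in K^2$ be nonzero, and consider the homomorphisms $v\mapsto v*w$ and $v\mapsto w*v$ from $K^2$ to $\Gamma$. If both coordinates of $w$ are nonzero, then both maps are injective. If $w=\lambda e_i$, then both have kernel $\{0,\lambda^{-1}e_i\}$. In particular, neither map takes any value more than twice.
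\end{lemma}

\begin{proof}
If $v\neq0$, then $vw^T$ is a nonzero singular matrix, so it lies in $S$ if and only if it equals $E_1$ or $E_2$. Moreover, $vw^T=E_i$ if and only if $w=\lambda e_i$ and $v=\lambda^{-1}e_i$ for some nonzero $\lambda\in K$. The same argument applies to $wv^T$.
\end{proof}

\subsection{Codegrees in $G_{S,t}$.}

{\bf Claim 1.} {\em Two distinct points $(x,y)_{\varepsilon}$ and $(x',y')_{\varepsilon}$ with the same index $\varepsilon$ have codegree at most two.}

\medskip

{\it Proof of Claim 1.} Let $[a,b]_j$ be a common neighbor. Adding the two instances of (\ref{adj}) gives
\[ (a+c_j)*(x+x')=y+y'.\]
If $x=x'$, then $y=y'$ and the points coincide. So $x+x'\neq0$, and by Lemma~\ref{kernel} there are at most two possibilities for $a+c_j$. The cosets $c_j+A^2$ are pairwise disjoint, so $a+c_j$ determines $j$ and $a$. Then (\ref{adj}) determines $b$. \qed

\bigskip

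{\bf Claim 2.} {\em Two distinct lines $[a,b]_i$ and $[a',b']_j$ have codegree at most two.}

\medskip

{\it Proof of Claim 2.} A common neighbor $(x,y)_{\varepsilon}$ is determined by $x$ and $\varepsilon$, and satisfies
\begin{equation}\label{lines}
(a+a'+c_i+c_j)*x+\varepsilon\,(a*u_i+a'*u_j)=b+b'.
\end{equation}
Suppose $i\neq j$. Both coordinates of $a+a'+c_i+c_j$ lie in the coset $\lambda_i+\lambda_j+A$, which does not contain $0$. By Lemma~\ref{kernel}, there is at most one solution $x$ for each of the two values of $\varepsilon$.

Suppose $i=j$. Then (\ref{lines}) becomes
\[ (a+a')*(x+\varepsilon u_j)=b+b'.\]
If $a=a'$, then $b=b'$ and the lines coincide. So $a+a'\neq0$, and by Lemma~\ref{kernel} there are at most two possibilities for $x+\varepsilon u_j$. Since $1\notin X$, we have $u_j\notin X^2$. Hence $x+\varepsilon u_j$ determines both $\varepsilon$ and $x\in X^2$. \qed

\bigskip

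{\bf Claim 3.} {\em The points $(x,y)_0$ and $(x',y')_1$ have codegree at most $t$, with equality if and only if they form a special pair.}

\medskip

{\it Proof of Claim 3.} Let $\gamma=y+y'$, and let $h=x+x'\in X^2$ have coordinates $h_1,h_2$. By (\ref{adj}), the line $[a,b]_j$ is a common neighbor if and only if $b=y+(a+c_j)*x$ and
\begin{equation}\label{cross}
a*(h+u_j)=\gamma+c_j*h.
\end{equation}
So the codegree is $N_1+\dots+N_{t-2}$, where $N_j$ is the number of solutions $a\in A^2$ of (\ref{cross}). We have
\[ h+u_1=\begin{pmatrix}h_1+1\\h_2\end{pmatrix},\qquad
   h+u_2=\begin{pmatrix}h_1\\h_2+1\end{pmatrix},\qquad
   h+u_j=\begin{pmatrix}h_1+1\\h_2+1\end{pmatrix}\quad(j\geq3).\]
Since $1\notin X$, neither $h_1+1$ nor $h_2+1$ is zero. Lemma~\ref{kernel} now gives the following bounds.
\begin{itemize}
\item $N_1\leq2$, and $N_1\leq1$ unless $h_2=0$.
\item $N_2\leq2$, and $N_2\leq1$ unless $h_1=0$.
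\item $N_j\leq1$ for $3\leq j\leq t-2$.
\end{itemize}
If $h\neq0$, then the pair is not special, and its codegree is at most $3+(t-4)=t-1$.

If $h=0$, then (\ref{cross}) reads $a*u_j=\gamma$. For $j\in\{1,2\}$, the kernel of $a\mapsto a*u_j$ is $\{0,e_j\}$, which lies in $A^2$ because $1\in A$. For $j\geq3$ the kernel is trivial. Therefore $N_j=0$ if $\gamma\notin\{a*u_j:a\in A^2\}$, and otherwise $N_j=2$ for $j\leq2$ and $N_j=1$ for $j\geq3$. So the codegree is at most $t$, with equality exactly when $\gamma\in\Delta$. \qed

\bigskip

A point and a line have no common neighbor, and $2\leq t-1$. Proposition~\ref{codeg} therefore follows from the three claims. \qed

\section{Proof of Proposition 3}\label{copies}

The number of vertices of $G_{S,t}$ is
\[ 2|X|^2|\Gamma|+(t-2)|A|^2|\Gamma|=\Bigl(\frac12+\frac{t-2}{r^2}\Bigr)Q^4\leq Q^4.\]
For $x\in X^2$, $y\in\Gamma$ and $\gamma\in\Delta$, let $H(x,y,\gamma)$ be the copy of $K_{2,t}$ formed by the special pair $\{(x,y)_0,(x,y+\gamma)_1\}$ and its $t$ common neighbors. In any copy of $K_{2,t}$, the two vertices of degree $t$ have codegree at least $t$. So by Proposition~\ref{codeg}, the graphs $H(x,y,\gamma)$ are the only copies of $K_{2,t}$ in $G_{S,t}$.

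Consider an edge of $H(x,y,\gamma)$, and let $[a,b]_j$ be the line at one end. By (\ref{cross}) with $h=0$, we have $\gamma=a*u_j$, so the edge determines $\gamma$. Its other end is $(x,y)_0$ or $(x,y+\gamma)_1$, and together with $\gamma$ this point determines $x$ and $y$. Hence the graphs $H(x,y,\gamma)$ are pairwise edge-disjoint.

It remains to estimate $|\Delta|$. We have $|A|^2=Q^2/r^2$ and $|\Gamma|=Q^2$. From the kernels found in Claim 3, the subgroup $\{a*u_j:a\in A^2\}$ has index $2r^2$ in $\Gamma$ for $j\in\{1,2\}$. For $j\geq3$ it has index $r^2$ and does not depend on $j$. So $\Delta$ has index at most $4r^6$, and the number of copies of $K_{2,t}$ is
\[ |X|^2\,|\Gamma|\,|\Delta|\;\geq\;\frac{Q^2}{4}\cdot Q^2\cdot\frac{Q^2}{4r^6}\;=\;\frac{Q^6}{16r^6}.\]
This proves Proposition~\ref{count}, and with it Theorem~\ref{main}. \qed

\section{Proof of Proposition 4 and Theorem 1.2}\label{unbalanced}

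\subsection{Proof of Proposition 4}

The numbers of points and lines are immediate from $|R|=Q^2$. We identify the edge joining $(x,Mx+b)$ to $[M,b]$ with the triple $(x,M,b)\in(U\times\F_q)\times R\times K^2$. There are $q|U|Q^4$ such triples.

For $(\lambda,\mu)\in\F_q^2$, consider the map on edges
\begin{equation}\label{action}
(x,M,b)\longmapsto(x+\mu e_2,\;M+\lambda E_1,\;b-\lambda E_1x).
\end{equation}
Since $\F_qE_1\subseteq R$ and $E_1e_2=0$, these maps define a free action of the additive group $\F_q^2$. The image edge in (\ref{action}) joins
\[ (x+\mu e_2,\;Mx+b+\mu Me_2)\qquad\text{to}\qquad[M+\lambda E_1,\;b-\lambda E_1x].\]
The point depends only on $\mu$ and the line only on $\lambda$, in both cases injectively. So each orbit is the edge set of a copy of $K_{q,q}$, and the orbits partition the edges.

Now take a quadrilateral with points $(x,y),(x',y')$ and lines $[M,b],[M',b']$. If $x=x'$ then $y=y'$, and if $M=M'$ then $b=b'$. So $x\neq x'$ and $M\neq M'$. The alternating sum of the four adjacency equations gives
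\[ (M'-M)(x'-x)=0.\]
Thus $M'-M$ is a nonzero singular member of $R$, and $M'=M+\lambda E_1$ for some nonzero $\lambda\in\F_q$. It follows that the first coordinate of $x'-x$ is zero. The second coordinate lies in $\F_q$, so $x'=x+\mu e_2$ with $\mu\in\F_q$. Finally, $b'=y-M'x=b-\lambda E_1x$. Hence the edges of the quadrilateral are the images of $(x,M,b)$ under $(0,0)$, $(\lambda,0)$, $(0,\mu)$ and $(\lambda,\mu)$, and they lie in a single orbit. \qed

\subsection{Proof of Theorem 1.2}

For the lower bound, apply Proposition~\ref{blocks} with $q=2$ and $|U|=\lfloor m/(2Q^2)\rfloor$. Such a set $U\subseteq K$ exists because $m\leq2Q^3$. Each edge of $B_{R,U}$ belongs to exactly one quadrilateral. There are $n$ lines and at most $m$ points, and we add isolated points if necessary. The number of edges is $2|U|Q^4\geq m\sqrt n-2n$.

For the upper bound, let $G$ have parts $V$ and $W$ of sizes $m$ and $n$, and suppose each of its $e$ edges belongs to exactly one quadrilateral. No pair in $V$ has codegree three or more, since otherwise some edge would lie in two quadrilaterals. The pairs in $V$ of codegree two correspond to the $e/4$ quadrilaterals. Therefore, by the Cauchy--Schwarz inequality,
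\[ \frac{e^2}{2n}-\frac e2\;\leq\;\sum_{w\in W}\binom{d(w)}{2}\;\leq\;\binom m2+\frac e4.\]
So $e(e-\frac32n)\leq m^2n$, which gives $e\leq m\sqrt n+\frac32n$. \qed

\section{Concluding remarks}

$\bullet$ Proposition~\ref{blocks} also covers $K_{2,3}$ in the unbalanced setting. Take $q=3$ and keep one copy of $K_{2,3}$ from each $K_{3,3}$ in the partition. Any two quadrilaterals of a $K_{2,3}$ share an edge, so no other copies arise. With $U=K$, this gives a graph with parts of sizes $m=3n^{3/4}$ and $n$ and with $\frac23m\sqrt n$ edges, each in exactly one $K_{2,3}$.

\medskip

$\bullet$ For large fixed $q$, the graph $B_{R,K}$ has parts of sizes $m=qn^{3/4}$ and $n$, it has $m\sqrt n$ edges, and each edge lies in only $(q-1)^2$ quadrilaterals. A subgraph with no quadrilateral keeps at most $q^{3/2}+q$ edges from each $K_{q,q}$. So at the extremal density, a bounded number of quadrilaterals on each edge can force the deletion of all but an arbitrarily small proportion of the edges.

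\medskip

$\bullet$ Our constructions suggest an algebraic route to the balanced case for the quadrilateral. Suppose that, for a constant $C$ and infinitely many $d$, there is a bilinear map $\beta:\F_2^d\times\F_2^d\to\F_2^{d+C}$ which vanishes at exactly one pair of nonzero vectors. Join $(x,y)$ to $[a,b]$ when $y+b=\beta(a,x)$. The argument of Section~\ref{unbalanced} shows that each edge lies in exactly one quadrilateral, so Conjecture~\ref{soly} would fail for $K_{2,2}$. When $d$ is a power of two, the map $(M,x)\mapsto Mx$ of Step IV has this property with dimensions $\F_2^{2d}\times\F_2^{d+1}\to\F_2^{2d}$. We do not know whether the second dimension can be raised to $2d-O(1)$.

\end{document}
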